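# The Cauchy–Riemann Equations and Interpolation on Homogeneous Siegel Domains

Claude

*Autonomous unpublished manuscript*

## Abstract

For every homogeneous Siegel domain of type II and every $p\in[2,\infty[$, we determine the generalized power weights for which $\bar\partial$ is solvable in $L^p$, and those for which the Bergman space has the interpolation property. The two sets coincide and are described by one linear inequality for each index. On an irreducible bounded symmetric domain of rank $r\ge2$ and multiplicity $a$, the unweighted estimate holds exactly for $p<4+\frac4{a(r-1)}$. In general this range is strictly larger than that of the Bergman projectors, and on part of it the equation is solvable although no bounded linear solution operator exists.

## Introduction

On the upper half-plane, let $L^p_s$ be the space of functions with $\int|f|^py^{ps-1}\,dx\,dy<\infty$, and let $A^p_s$ be its holomorphic part. If $s>0$, then $\bar\partial u=f$ has a solution in $L^p_s$ whenever $yf\in L^p_s$, and every sufficiently sparse sequence is interpolating for $A^p_s$. Both facts are proved by summing Cauchy kernels, as is the boundedness of the Bergman projector. In higher rank, sums of kernels may fail to converge in $L^p$. Our purpose is to find out what remains true.

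Let $D=\{(\zeta,z):\operatorname{Im}z-\Phi(\zeta)\in\Omega\}$ be a homogeneous Siegel domain of rank $r$. We adopt the notation of Calzi and Peloso [CP]. Thus $\mathcal N$ is the Šilov boundary, $T_+$ is the triangular group of $\Omega$, and $\nu_\Omega,\nu_D$ are the invariant measures. The structure constants are $\mathbf b\le\mathbf 0$ and
$$m_j=\sum_{k>j}m_{j,k},\qquad m'_j=\sum_{k<j}m_{k,j},\qquad \mathbf d=-(\mathbf 1_r+\tfrac12\mathbf m+\tfrac12\mathbf m').$$
We write $\Delta^{\mathbf t}$ for the function $\Delta_\Omega^{\mathbf t}(\operatorname{Im}z-\Phi(\zeta))$ on $D$, and set
$$\|f\|_{L^p_{\mathbf s}}=\|\Delta^{\mathbf t}f\|_{L^p(\nu_D)},\qquad \mathbf t=\mathbf s-(\mathbf b+\mathbf d)/p.$$
This is the norm of the space $L^{p,p}_{\mathbf s}(D)$ of [CP]. Forms are measured by the Bergman metric, and $A^p_{\mathbf s}=L^p_{\mathbf s}\cap\mathrm{Hol}(D)$.

A separated set $\Gamma\subseteq D$ is *interpolating* if $f\mapsto(\Delta^{\mathbf t}(\gamma)f(\gamma))_\gamma$ maps $A^p_{\mathbf s}$ onto $\ell^p(\Gamma)$. It is a *lattice* if it is $R$-dense for some $R$. Surjectivity for lattices is the interpolation property of [CP, 5.3.1].

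**Theorem A.** *Take $p\in[2,\infty[$ and $\mathbf s\in\mathbb R^r$ such that $A^p_{\mathbf s}\ne\{0\}$. Then the following conditions are equivalent:*

1. $\mathbf s\in\frac1{2p}\mathbf m+\big(\frac14-\frac1{2p}\big)\mathbf m'+(\mathbb R_+^*)^r$;
2. *for every $k\ge1$, every $\bar\partial$-closed $(0,k)$-form $f\in L^p_{\mathbf s}$ equals $\bar\partial u$ for some $u$ with $\|u\|_{L^p_{\mathbf s}}\le C\|f\|_{L^p_{\mathbf s}}$;*
3. *the preceding assertion holds for $k=1$;*
4. *there is $R>0$ such that every $R$-separated subset of $D$ is interpolating;*
5. *some lattice is interpolating.*

**Theorem B.** *Keep the hypotheses of Theorem A. If (3) or (5) holds with a bounded linear right inverse, then $\mathbf s\in\frac1p(\mathbf b+\mathbf d)+\frac1{2p'}\mathbf m'+(\mathbb R^*_+)^r$.*

**Corollary C.** *Let $\mathcal D$ be a bounded homogeneous domain, endowed with Lebesgue measure, and take $p\in[2,\infty[$.*

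1. *The equation $\bar\partial u=f$ is solvable with $L^p$ estimates, forms being measured by the Bergman metric, if and only if $(p-4)m'_j<4$ for every $j$. In this range, which contains $[2,4]$, the estimate for $(0,1)$-forms also holds with Euclidean norms.*
2. *If $\mathcal D$ is irreducible and symmetric, of rank $r\ge2$ and multiplicity $a$, the condition reads $p<4+\frac4{a(r-1)}$. If $\mathcal D$ is also of tube type and $3+\frac4{a(r-1)}\le p<4+\frac4{a(r-1)}$, then no bounded linear solution operator exists on $(0,1)$-forms, for the Bergman metric.*

The following works are closest to ours.

- Amar [A] and Rochberg [R] proved that sparse sequences are interpolating on the ball, on the polydisc and, for suitable weights, on symmetric domains. For homogeneous domains see [BT, BIN]. These proofs construct linear extension operators, so they cannot leave the range of Theorem B.
- Békollé, Bonami, Garrigós and Ricci [BBGR] related the Bergman projectors to decoupling. For Lorentz cones the problem was then solved by the theorem of Bourgain and Demeter [BD]; see [BN, CP2]. The condition of Theorem B is a known necessary condition for these projectors. A weaker form of (1) also arises in [BBGR, CP] as a necessary condition, through Khintchine's inequality.
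- Dong, Li and Treuer [DLT] obtained pointwise estimates for the canonical solution of $\bar\partial$ on the classical domains.
- Solvability without a linear solution operator is familiar from the work of Bourgain and Brezis [BB] on the divergence. The closest analogue of Theorem A known to us is Yudin's inequality for planar convex curves; see Fournier [F].

The implication (1)$\Rightarrow$(2) is proved by induction on the rank, and does not use decoupling. The domain fibres into balls over a domain $D'$ of lower rank. The Bergman spaces of the fibres carry $L^p$ norms which move with a point of a Siegel upper half-space. After an average over many scales, these norms move essentially by a scalar factor $e^{-\psi}$, where $\psi$ is an entropy and is *geodesically convex*. A convex function is locally close to a Busemann function, and the harmful part of a Busemann function is the logarithm of the modulus of a holomorphic function. It can therefore be divided out. This holomorphic function depends on the datum, which is why the solution is not linear.

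We borrow the averaging of entropies over scales from Hochman and Shmerkin [HS]; it is also akin to the ball inflation of [BDG]. The description of a lattice norm by an entropy functional is in the spirit of [OS].

In Section 1 we state a stronger estimate, suited to induction. Section 2 deals with convex weights, Section 3 with moving norms, and Section 4 with the inductive step. Section 5 contains the remaining proofs.

## 1. Preliminaries

### 1.1. The Fibration

The solvable group $S=\mathcal N\rtimes T_+$ acts simply transitively on $D$. We identify $D$ with $S$, so that $\nu_D$ is a left Haar measure and $\Delta^{\mathbf t}$ is a character. We denote by $a_j(\lambda)$ the diagonal element with $\Delta^{\mathbf t}(a_j(\lambda))=\lambda^{t_j}$, and by $B$ the closed unit ball about the identity. In terms of $\mathbf t$, condition (1) of Theorem A becomes
$$t_j>\frac{m'_j}4+\frac{1+m_j-b_j}p\qquad(j=1,\dots,r).\tag{1.1}$$

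Let $\mathfrak H_g$ be the Siegel upper half-space of genus $g$. We shall use the following structure theorem of Piatetski-Shapiro [PS, Chapter 2].

**Proposition 1.1.** *Set $g=m_1-b_1$. Then $S=S_1\rtimes S'$, where $S'$ is the group of a homogeneous Siegel domain $D'$ of rank $r-1$ (a point if $r=1$), with constants $m_j$, $b_j$, $m'_j-m_{1,j}$ for $j\ge2$. There is a holomorphic map $\tau\colon D'\to\mathfrak H_g$ with the following properties.*

1. *It is equivariant for an action of $S'$ on $\mathfrak H_g$ by real affine maps $\tau\mapsto A\tau\,{}^t\!A+A'$. The matrix $-i\tau(a_j(\lambda))$ is diagonal, with $m_{1,j}$ entries equal to $\lambda$ and the others equal to $1$.*
2. *With $Y=\operatorname{Im}\tau(Z)$, the domain $D$ is biholomorphic to*
$$\{(w,\zeta,Z)\in\mathbb C\times\mathbb C^g\times D':\ \rho:=\operatorname{Im}w-\operatorname{Im}\zeta\cdot Y^{-1}\operatorname{Im}\zeta>0\}.$$
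3. *The group $S'$ fixes $w$ and acts on $\zeta$ by $A$. The group $S_1$ is generated by the dilations $a_1(\lambda)(w,\zeta)=(\lambda w,\lambda^{1/2}\zeta)$ and by the Heisenberg group of the maps*
$$(w,\zeta)\mapsto\big(w+t+v''\cdot(2\zeta+v'+\tau v''),\ \zeta+v'+\tau v''\big),$$
*where $v=(v',v'')\in V:=\mathbb R^{2g}$ and $t\in\mathbb R$.*

In the language of normal $j$-algebras, $V$ is the sum of the root spaces of $\frac12\alpha_1$ and $\frac12(\alpha_1\pm\alpha_j)$, and $\tau$ is the orbit map of the symplectic representation of $S'$ on $V$. Observe that $\rho=\Delta^{(1,0,\dots,0)}$, that $\det Y=\Delta^{(0,m_{1,2},\dots,m_{1,r})}$, and that $a_1$ commutes with $S'$.

The point $(v,t)a_1(\rho)Z$ has coordinates $\zeta=v'+\tau(Z)v''$ and $w=t+v''\cdot\zeta+i\rho$. Hence the *leaves* $\{(v,t,\rho)=\text{constant}\}$ are holomorphic copies of $D'$. The *fibres* $D_Z$ are complex hyperbolic spaces, and
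$$d\nu_D=c\,\rho^{-g-2}\,dv\,dt\,d\rho\,d\nu_{D'}.$$
We write the Heisenberg product as $(v,t)(\tilde v,\tilde t)=(v+\tilde v,t+\tilde t+\omega(v,\tilde v))$. Each $\tau\in\mathfrak H_g$ defines a Euclidean norm on $V$ by $|v|_\tau=|(\operatorname{Im}\tau)^{-1/2}(v'+\tau v'')|$. In this way $\mathfrak H_g$ is totally geodesic in the space of all Euclidean norms on $V$.

We fix a left-invariant parametrix of the Dolbeault complex:
$$I=\bar\partial\mathcal K+\mathcal K\bar\partial+\mathcal R.\tag{1.2}$$
Here $\mathcal K$ and $\mathcal R$ are right convolutions with compactly supported kernels, the first integrable and the second smooth.

### 1.2. Partition Norms

Set $\theta=1-2/p$. Let $X$ be a countable set with partitions $\mathcal P_1,\dots,\mathcal P_n$, and let $\mathcal P_i(x)$ be the cell containing $x$. The associated *partition norm* is
$$\|c\|_{\mathcal E}^2=\sup_{\mu_1,\dots,\mu_n}\sum_x|c_x|^2\prod_i\mu_i(\mathcal P_i(x))^{\theta/n},$$
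where the $\mu_i$ run through the probability measures on $X$. For a probability measure $\mu$, let $H_{\mathcal E}(\mu)$ be the average of the Shannon entropies of the $\mathcal P_i$.

**Lemma 1.2.** *The following hold.*

1. *The map $h\mapsto\|h^{1/p}c\|_{\mathcal E}^p$ is concave on nonnegative $h$. In particular, the finitely supported vectors are dense in $\mathcal E$.*
2. *If $\mathcal Q$ is another partition, the $\mathcal P_i\vee\mathcal Q$ define the norm $(\sum_{Q\in\mathcal Q}\|c\chi_Q\|_{\mathcal E}^p)^{1/p}$.*
3. *If $c$ has finite support, then*
$$\log\|c\|_{\mathcal E}^2=\max_\mu\Big(\sum_x\mu(x)\log\frac{|c_x|^2}{\mu(x)}-\theta H_{\mathcal E}(\mu)\Big).$$

*Proof.* For (1), take convex combinations of two families $(\mu_i)$. The concavity of the geometric mean and Hölder's inequality show that the map is superadditive, and it is homogeneous. For (2), condition the $\mu_i$ on each $Q$ and apply Hölder's inequality. For (3), use
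$$\log\sum_x y_x=\max_\mu\sum_x\mu(x)\log\frac{y_x}{\mu(x)},$$
and observe that $\sum_x\mu(x)\log\mu_i(\mathcal P_i(x))$ is largest for $\mu_i=\mu$. ∎

Thus two partition norms are equivalent whenever their entropies differ by a bounded amount.

### 1.3. The Main Estimate

**Definition 1.3.** A function $W\colon S\to\mathbb R_+^*$ is *$\kappa$-monotone* if $W(zy)\le\kappa W(z)$ whenever $y\in B$ or $y=a_j(\lambda)$ with $\lambda\le1$.

Fix a maximal $\frac12$-separated set $(z_\alpha)$ in $D$. Take a partition norm $\mathcal E$ on $X$ and positive functions $W_x$, $x\in X$. We denote by $\mathcal X(\mathbf t)$ the space of families $f=(f_x)$ of $\ell^2$-valued $(0,k)$-forms such that
$$\|f\|^p=\sum_\alpha\|[f]_\alpha\|_{\mathcal E}^p<\infty,\qquad [f]_\alpha=\Big((\Delta^{\mathbf t}W_x)(z_\alpha)\,\|f_x\|_{L^2(z_\alpha B)}\Big)_x.\tag{1.3}$$
We call such a space *$A$-exact* if every closed $f$ of positive degree is $\bar\partial u$ with $\|u\|\le A\|f\|$. In this case, solving twice, we may write every $f$ of positive degree as
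$$f=\bar\partial u+f',\qquad\|f'\|\le A\|\bar\partial f\|,\qquad\|u\|\le A\|f\|+A^2\|\bar\partial f\|.\tag{1.4}$$

**Theorem 1.4.** *Assume (1.1) and take $\kappa\ge1$. Then there is $A$ such that $\mathcal X(\mathbf t)$ is $A$-exact for every $X$, every partition norm, and every family of $\kappa$-monotone functions $W_x$.*

This gives the implication (1)$\Rightarrow$(2) of Theorem A. Indeed, let $X$ be a point and $W=1$. Since $p\ge2$, a closed form $f\in L^p_{\mathbf s}$ belongs to $\mathcal X(\mathbf t)$. If $\bar\partial u=f$ with $u\in\mathcal X(\mathbf t)$, then $\mathcal Ru+\mathcal Kf$ is a solution in $L^p_{\mathbf s}$.

The next lemma concerns any Banach space of vector-valued forms on $S$ whose norm has the form $\|f\|^p=\sum_\alpha n_\alpha(f)^p$, where
$$n_\alpha(\phi\wedge f)\le\sup_{z_\alpha B}|\phi|\;n_\alpha(f)$$
for scalar forms $\phi$ of degree at most one. For a ball $U$, we denote by $\|f\|_U$ the same expression with $\alpha$ restricted by $z_\alpha B\cap U\ne\emptyset$.

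**Lemma 1.5.** *For every $A\ge1$ there is $R$, depending only on $A$, $p$ and $S$, with the following property. Assume that every $f$ of positive degree, supported in a ball $U$ of radius $R$ and with $\|\bar\partial f\|\le\|f\|=1$, can be written on $U$ as $\bar\partial u+f'$, with*
$$\|u\|_U\le A,\qquad\|f'\|_U\le A\|\bar\partial f\|+\tfrac18.$$
*Then the space is $4A$-exact.*

*Proof.* Since $S$ is amenable, for every $\varepsilon>0$ there is a locally finite family of Lipschitz functions $\chi_\beta\ge0$, supported in balls of some radius $R(\varepsilon)$, such that, for every $\alpha$,
$$\sum_\beta\chi_\beta^p=1,\qquad\sum_\beta\sup_{z_\alpha B}\chi_\beta^p\le2,\qquad\sum_\beta\sup_{z_\alpha B}|d\chi_\beta|^p\le\varepsilon^p.$$
Take a closed $f$ and decompose $\chi_\beta f=\bar\partial u_\beta+f'_\beta$. If $\|\bar\partial(\chi_\beta f)\|>\|\chi_\beta f\|$, choose $u_\beta=0$. Set $u=\sum\chi_\beta^{p-1}u_\beta$, so that
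$$f-\bar\partial u=\sum_\beta\big(\chi_\beta^{p-1}f'_\beta-\bar\partial\chi_\beta^{p-1}\wedge u_\beta\big).$$
Hölder's inequality gives $\|u\|\le2A\|f\|$ and $\|f-\bar\partial u\|\le(\frac14+2pA\varepsilon)\|f\|$. It suffices to take $\varepsilon$ small and to iterate. ∎

Theorem 1.4 is trivial in rank $0$. *Until the end of Section 4 we assume (1.1), and we assume that Theorem 1.4 holds for $D'$.* The exponent
$$t'_j=t_j-\tfrac14m_{1,j}\qquad(j\ge2)$$
satisfies (1.1) for $D'$. Unless otherwise indicated, constants depend only on $D,p,\mathbf t,\kappa$.

## 2. Convex Weights

In this section we show that the estimate on $D'$ is preserved when the weights are multiplied by $e^{-\psi\circ\tau}$, with $\psi$ almost convex.

**Lemma 2.1.** *Let $\beta$ be a Busemann function on $\mathfrak H_g$, and take $\lambda\in[0,\Lambda]$. Then $e^{-\lambda\beta\circ\tau}=W/|P|$, where $P$ is holomorphic and zero-free on $D'$ and $W$ is $\kappa'$-monotone, with $\kappa'$ depending only on $D$ and $\Lambda$.*

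*Proof.* Up to a constant, $\beta=\sum_{k=1}^gc_k\log\|L_k\|_\tau$ (cf. [BH, II.10]). Here the $c_k$ are nonnegative and bounded, the $L_k\subseteq V$ are isotropic, and $\|L\|_\tau$ is the $|\cdot|_\tau$-volume of a fixed basis of $L$.

Fix an isotropic $L$ of dimension $k$, and set $L''=\{v'':v\in L\}$. By isotropy,
$$Q_\tau(v'',\tilde v'')=(v'+\tau v'')\cdot\tilde v''\qquad(v,\tilde v\in L)$$
is a well-defined symmetric form on $L''$. Its imaginary part is the restriction of $\operatorname{Im}\tau$, so that $P_L(\tau)=\det Q_\tau$ never vanishes. We claim that, with $Y=\operatorname{Im}\tau$,
$$\|Y^{-1/2}(\tilde\tau-\tau)Y^{-1/2}\|\le R\quad\Longrightarrow\quad\frac{|P_L(\tilde\tau)|^k}{\|L\|_{\tilde\tau}}\le C_R\,\frac{|P_L(\tau)|^k}{\|L\|_\tau}.\tag{2.1}$$

We may assume that $Y=I$. Then $\|Q_\tau^{-1}\|\le1$, so that $M=Q_{\tilde\tau}Q_\tau^{-1}$ has norm at most $1+R$ and $\|M^{-1}\|\le C_R|\det M|^{-1}$. For $v\in L$,
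$$|v''|\le|Q_\tau v''|\le\|M^{-1}\|\,|v'+\tilde\tau v''|,\qquad |v|_\tau\le|v'+\tilde\tau v''|+R|v''|.$$
Since $\operatorname{Im}\tilde\tau\le(1+R)I$, it follows that $|v|_\tau\le C_R|\det M|^{-1}|v|_{\tilde\tau}$ on $L$. This proves (2.1).

By Proposition 1.1 (1), the hypothesis of (2.1) holds for $\tau(Z)$ and $\tau(Zy)$, with a fixed $R$, whenever $y$ is as in Definition 1.3. We may therefore take $P=\prod_k(P_{L_k}\circ\tau)^{\lambda kc_k}$. ∎

We write $\psi''\ge-\eta$ if this inequality holds along every unit-speed geodesic of $\mathfrak H_g$.

**Lemma 2.2.** *For every $\Lambda,R\ge1$ there is $M$ with the following property. If $\psi$ is $\Lambda$-Lipschitz and $\psi''\ge-1/(2M)$, then there is $\tilde\psi$ with $|\psi-\tilde\psi|\le\Lambda^2M$ which, on each ball of radius $R$, is within $1$ of a function $c+\lambda\beta$. Here $c\in\mathbb R$, $\lambda\in[0,2\Lambda]$, and $\beta$ is a Busemann function.*

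*Proof.* We use the Moreau–Yosida regularization. Set $F_\tau=\psi+d(\tau,\cdot)^2/(2M)$ and $\tilde\psi(\tau)=\min F_\tau$. Since $F_\tau''\ge1/(2M)$, the minimum point $\tau^*$ satisfies
$$F_\tau\ge\tilde\psi(\tau)+\frac{d(\tau^*,\cdot)^2}{4M}.$$
In addition, $d(\tau,\tau^*)\le2\Lambda M$ and $|\psi-\tilde\psi|\le\Lambda^2M$.

Suppose that $d(\tau,\tau_0)\le R$. The quadruple comparison inequality in Hadamard spaces [St, §2] gives
$$\frac{d(\tau^*,\tau_0^*)^2}{2M}\le\big[F_\tau(\tau_0^*)-\tilde\psi(\tau)\big]+\big[F_{\tau_0}(\tau^*)-\tilde\psi(\tau_0)\big]\le\frac{R\,d(\tau^*,\tau_0^*)}M.$$
Hence $d(\tau^*,\tau_0^*)\le2R$, and both brackets lie in $[0,2R^2/M]$. Setting $l=d(\tau_0,\tau_0^*)$ and $\lambda=l/M$, we obtain
$$\tilde\psi(\tau)=c+\lambda\big(d(\tau,\tau_0^*)-l\big)+O(R^2/M).$$
If $\lambda\le1/(4R)$, the middle term is at most $\frac14$ in modulus and may be dropped. Otherwise $l\ge M/(4R)$. As $l\to\infty$, the function $d(\cdot,\tau_0^*)-l$ approaches a Busemann function uniformly on the ball. This convergence is uniform in the direction, by Dini's theorem, and in $\tau_0$, by homogeneity. ∎

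**Proposition 2.3.** *For every $\Lambda$ there are $\eta,A>0$ such that the space $\mathcal X(\mathbf t')$ on $D'$ is $A$-exact for all weights $W_xe^{-\psi_x\circ\tau}$, where $W_x$ is $\kappa$-monotone, $\psi_x$ is $\Lambda$-Lipschitz, and $\psi_x''\ge-\eta$.*

*Proof.* Assume first that $\psi_x=c_x+\lambda_x\beta_x$ with $\lambda_x\in[0,2\Lambda]$. By Lemma 2.1, the map $f_x\mapsto f_x/P_x$ reduces us to monotone weights. Hence the space is $A_0$-exact by the inductive hypothesis, with $A_0$ depending only on $\Lambda$.

Let $R$ be the radius that Lemma 1.5 associates with a suitable multiple of $A_0^2$. Since $\tau$ is Lipschitz, Lemma 2.2 provides $\eta$ and functions $\tilde\psi_x$ such that each $\tilde\psi_x\circ\tau$ has the preceding form, up to an error at most $1$, on every ball of radius $R+2$. By (1.4) and Lemma 1.5, the space with weights $W_xe^{-\tilde\psi_x\circ\tau}$ is exact. Its norm is equivalent to the given one. ∎

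## 3. Moving Norms

In this section we allow the partition norm to depend on the point of $D'$. Take a partition norm $\mathcal E$ on $X$ and an arbitrary map $v\colon X\to V$. Let $\mathcal G_{\tau,\ell}$ be the inverse image under $v$ of a partition of $V$ into cubes of side $\ell$ for $|\cdot|_\tau$. We denote by $\mathcal E_\tau$ the norm defined by the partitions $\mathcal P_i\vee\mathcal G_{\tau,1}$.

**Proposition 3.1.** *On $D'$, replace $\mathcal E$ by $\mathcal E_{\tau(Z_\alpha)}$ in the $\alpha$-th term of (1.3), and let the $W_x$ be $\kappa$-monotone. Then $\mathcal X(\mathbf t')$ is $A$-exact, with $A$ independent of $X$, $\mathcal E$ and $v$.*

For $J\in\mathbb N^*$, let $\|\cdot\|_\tau$ be the norm defined by the $nJ$ partitions $\mathcal P_i\vee\mathcal G_{\tau,e^l}$, $l=1,\dots,J$. Let $H_\tau$ be its entropy. By Lemma 1.2, this norm is equivalent to that of $\mathcal E_\tau$, with a constant $e^{CJ}$.

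We first replace $H_\tau$ by a smooth function of $\tau$. Let $\xi$ be a random point of $X$ with finitely supported law $\mu$, and let $G_\tau$ be an independent standard Gaussian vector for $|\cdot|_\tau$. Set
$$O_{i,\tau,l}=\big(\mathcal P_i(\xi),\,v(\xi)+e^lG_\tau\big),\qquad I_\tau(\mu)=\frac1{nJ}\sum_i\int_0^JI(\xi;O_{i,\tau,l})\,dl,$$
where $I(\cdot\,;\cdot)$ denotes mutual information.

**Lemma 3.2.** *The following hold, with $C$ depending only on $g$.*

1. $|I_\tau(\mu)-H_\tau(\mu)|\le C$.
2. *The function $\tau\mapsto I_\tau(\mu)$ is $C$-Lipschitz and satisfies $I''\ge-C/J$.*
3. *For every $\mu_0,\tau_0$ there is a function $\varphi(\tau,x)$ such that, whenever $\mu\le K\mu_0$,*
$$\Big|I_\tau(\mu)-I_{\tau_0}(\mu)-\int\varphi(\tau,\cdot)\,d\mu\Big|\le\frac{C\,d(\tau,\tau_0)\log K}J.$$

*Proof.* (1) Given the observation, the cube containing $v(\xi)$ has bounded conditional entropy. Given this cube, the Gaussian observation carries a bounded amount of information.

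(2) Along a geodesic, and in a suitable basis, the noise has independent coordinates with standard deviations $e^{y_k}$. Here $y_k=l+\sigma u_k$, where $\sigma$ is arc length and $|u|\le C$. Fix $i$, and let $\phi(y)$ be the corresponding mutual information. The formula of Guo, Shamai and Verdú [GSV], applied conditionally on the rest of the observation, gives
$$\partial_k\phi=-e^{-2y_k}\,\mathbb E\operatorname{Var}\big(v_k(\xi)\mid O\big)\in[-1,0].$$
This proves the Lipschitz bound. The mean conditional variance increases with the noise in any other coordinate, so that $\partial_k\partial_{k'}\phi\le0$ for $k\ne k'$. Therefore
$$\sum_{k,k'}u_ku_{k'}\partial_k\partial_{k'}\phi=\sum_ku_k^2\,\frac{d}{dl}\partial_k\phi-\frac12\sum_{k,k'}(u_k-u_{k'})^2\partial_k\partial_{k'}\phi\ge\sum_ku_k^2\,\frac d{dl}\partial_k\phi.$$
The average of the last sum over $l\in[0,J]$ is at least $-|u|^2/J$.

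(3) Let $\Pi_\mu$ be the law of $O_{i,\tau,l}$ when $\xi$ has law $\mu$, and let $\mathsf D$ denote relative entropy. Then
$$I(\xi;O_{i,\tau,l})=\int\mathsf D(\Pi_{\delta_x}\|\Pi_{\mu_0})\,d\mu(x)-\mathsf D(\Pi_\mu\|\Pi_{\mu_0}).$$
The first term is linear in $\mu$, and it defines $\varphi$. Denote the second by $\mathsf D_{\tau,l}$. It lies in $[0,\log K]$ and decreases when the noise increases. Hence $\mathsf D_{\tau_0,l+c}\le\mathsf D_{\tau,l}\le\mathsf D_{\tau_0,l-c}$ for $c=C\,d(\tau,\tau_0)$. It suffices to average over $l$. ∎

The next lemma is the core of the proof. On the vectors dominated by a given one, it turns the motion of the norm into multiplication by a convex weight.

**Lemma 3.3.** *Take $R,K,n_0\ge1$ and $\varepsilon>0$, and let $J$ be sufficiently large in terms of these numbers. Take $\tau_1,\dots,\tau_{n_0}$ within distance $R$ of $\tau_0$, and a finitely supported $c\ge0$ with $\|c\|_{\tau_0}=1$. Then there are $C$-Lipschitz functions $\psi_x$, with $\psi_x''\ge-C/J$, such that for every $\alpha$ and every $y$ with $|y|\le Kc$, each of the numbers*
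$$\|y\|_{\tau_\alpha},\qquad\big\|(y_xe^{-\psi_x(\tau_\alpha)})_x\big\|_{\tau_0}$$
*is at most $C$ times the other, plus $\varepsilon$. The constant $C$ depends only on $g$.*

*Proof.* **Step I.** A supergradient at $h=1$ of the concave function of Lemma 1.2 (1) is a probability measure $\mu_0$ such that
$$\|c\chi_G\|_{\tau_0}^p\le\mu_0(G)\qquad(G\subseteq X).$$
We shall have $\psi_x(\tau_0)=0$, so that all the norms in question are within a factor $e^{CR}$ of $\|\cdot\|_{\tau_0}$. Fix $\delta>0$ so small that $y\chi_G$ has norm at most $\varepsilon/2$ in each of them, whenever $|y|\le Kc$ and $\mu_0(G)\le2\delta$.

**Step II.** Take $\delta'\in\,]0,\delta]$, to be chosen. Let $J$ be so large that the error in Lemma 3.2 (3) is at most $1$ at every $\tau_\alpha$, for all $\mu\le2\mu_0/\delta'$. Testing with conditional measures, and using Lemma 3.2 (2), we see that each of the sets $\{\pm\varphi(\tau_\alpha,\cdot)>CR+1\}$ has $\mu_0$-measure less than $\delta'$.

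Discard these sets, and divide the remaining points into classes according to the integer parts of the numbers $\varphi(\tau_\alpha,x)$. The number of classes is bounded in terms of $R$ and $n_0$. Discard also the classes of measure less than $\delta'$. For a suitable $\delta'$, the discarded set $G_0$ has measure at most $\delta$.

Set $\psi_x=0$ on $G_0$ and outside the support of $c$. If $x$ belongs to a remaining class $Q$, set
$$\psi_x(\tau)=\frac\theta2\Big(I_\tau\big(\mu_0(\cdot\mid Q)\big)-I_{\tau_0}\big(\mu_0(\cdot\mid Q)\big)\Big).$$
These functions have the required regularity, and $|2\psi_x(\tau_\alpha)-\theta\varphi(\tau_\alpha,x)|\le2$ outside $G_0$. Consequently, if $\mu\le2\mu_0/\delta$ and $\mu(G_0)=0$, then
$$\Big|\theta H_{\tau_\alpha}(\mu)-\theta H_{\tau_0}(\mu)-2\int\psi_x(\tau_\alpha)\,d\mu(x)\Big|\le C.\tag{3.1}$$

**Step III.** Assume that $\|y\|_{\tau_\alpha}>\varepsilon$. Let $\varpi$ be a weight attaining the supremum which defines this norm, and set
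$$\mu=\frac{|y|^2\varpi}{\|y\|_{\tau_\alpha}^2},\qquad G=G_0\cup\{\mu>\mu_0/\delta\}.$$
Then $\mu_0(G)\le2\delta$, so that $\mu(G)\le\frac14$ by Step I. The measure $\mu'=\mu(\cdot\mid X\setminus G)$ therefore satisfies (3.1), and
$$\log\big(\tfrac34\|y\|_{\tau_\alpha}^2\big)\le\int\log\frac{|y|^2\varpi}{\mu'}\,d\mu'\le\int\log\frac{|y|^2}{\mu'}\,d\mu'-\theta H_{\tau_\alpha}(\mu').$$
By (3.1) and Lemma 1.2 (3), the right-hand side is at most $\log\|ye^{-\psi(\tau_\alpha)}\|_{\tau_0}^2+C$. The reverse inequality is proved in the same way, exchanging the two norms. ∎

*Proof of Proposition 3.1.* It suffices to prove exactness for the norms $\|\cdot\|_{\tau(Z_\alpha)}$, for one value of $J$. We verify the hypothesis of Lemma 1.5 with a constant independent of $R$, provided that $J$ is large in terms of $R$.

Take $f$ supported in a ball $U$ of radius $R$ and centre $Z_0$, with $\|\bar\partial f\|\le\|f\|=1$. By Lemma 1.2 (1), we may assume that only finitely many $f_x$ are nonzero, since the other components may be absorbed into $f'$. Let $\alpha$ run through the $n_0\le C_R$ indices relevant to $U$, and set
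$$c=\sum_\alpha\big([f]_\alpha+[\bar\partial f]_\alpha\big),\qquad\text{so that}\qquad\|c\|_{\tau(Z_0)}\le C_R.$$
Apply Lemma 3.3, after normalizing $c$, with $\tau_\alpha=\tau(Z_\alpha)$ and with $K$ and $\varepsilon$ to be chosen. Let $\|\cdot\|'$ be the norm (1.3) associated with the *fixed* partition norm $\|\cdot\|_{\tau(Z_0)}$ and with the weights $W_xe^{-\psi_x\circ\tau}$. Then
$$\|f\|'\le C+C_R\varepsilon,\qquad\|\bar\partial f\|'\le C\|\bar\partial f\|+C_R\varepsilon.$$
For large $J$, Proposition 2.3 applies. If $C_R\varepsilon\le1$, it gives $f=\bar\partial u+f'$ with
$$\|u\|'\le C,\qquad\|f'\|'\le C\|\bar\partial f\|+C_R\varepsilon.$$

Let $G$ be the set of $x$ for which the $x$-component of some $[u]_\alpha$ or $[f']_\alpha$ exceeds $Kc_x$. Then $\|c\chi_G\|_{\tau(Z_0)}\le C_R/K$. For $x\in G$, replace $(u_x,f'_x)$ by $(0,f_x)$. On the complement of $G$ we may apply Lemma 3.3 in the other direction. Thus
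$$\|u\|_U\le C+C_R\varepsilon,\qquad\|f'\|_U\le C\|\bar\partial f\|+C_R(\varepsilon+K^{-1}).$$
We now choose $R$ by Lemma 1.5, then $\varepsilon$ and $K$, and finally $J$. ∎

## 4. The Inductive Step

In this section we prove Theorem 1.4 for $D$. We first assume that $t_1=N$ is large in terms of $\kappa$, and then lower $t_1$. Until Proposition 4.3, constants may also depend on $N$.

### 4.1. Reduction to the Base

Let $\mathcal A\subseteq\mathcal X(\mathbf t)$ be the subspace of horizontal forms whose coefficients are holomorphic on the fibres. We regard its elements as forms on $D'$.

**Lemma 4.1.** *If $N$ is large, every closed $f\in\mathcal X(\mathbf t)$ equals $\bar\partial u+f_0$, with $f_0\in\mathcal A$ and $\|u\|+\|f_0\|\le C\|f\|$.*

*Proof.* Both the fibres and the leaves are complex. Hence forms have a vertical and a horizontal degree, and $\bar\partial=\bar\partial_v+\bar\partial_h$. Let $\bar\partial_v^*$ be the fibrewise adjoint for the weight $\rho^{2N}$. The left-invariant operator
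$$\mathcal L=\bar\partial\bar\partial_v^*+\bar\partial_v^*\bar\partial=\Box_v+\mathcal M$$
commutes with $\bar\partial$. Here $\Box_v$ is the Dolbeault Laplacian of the fibres. The operator $\mathcal M=\bar\partial_h\bar\partial_v^*+\bar\partial_v^*\bar\partial_h$ has order at most one and commutes with multiplication by functions of $Z$, so it also acts fibrewise. It raises the horizontal degree and lowers the vertical degree.

By the Bochner–Kodaira identity on complex hyperbolic space, the spectrum of $\Box_v$ lies in $\{0\}\cup[cN,\infty[$, with $c$ independent of $N$. Its kernel has vertical degree $0$. For $|\lambda|=cN/2$, conjugate $\Box_v-\lambda$ by exponentials of functions with gradient at most $c'\sqrt N$, as in [CT]. This shows that $(\Box_v-\lambda)^{-1}$ and its first vertical derivatives, acting between unit balls of a fibre at distance $d$, have norm $O(e^{-c'\sqrt Nd})$ in $L^2(\rho^{2N})$.

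The Neumann series for $(\mathcal L-\lambda)^{-1}$ in powers of $\mathcal M$ is finite. Hence this resolvent has the same decay, with a smaller $c'$. The weights $W_x$ and the volume grow at most like $e^{Cd}$, with $C$ independent of $N$. For large $N$, the operators
$$\Pi=-\frac1{2\pi i}\oint(\mathcal L-\lambda)^{-1}d\lambda,\qquad\mathcal K_1=\frac1{2\pi i}\oint\bar\partial_v^*(\mathcal L-\lambda)^{-1}\frac{d\lambda}\lambda$$
are therefore bounded on $\mathcal X(\mathbf t)$, and $I-\Pi=\bar\partial\mathcal K_1+\mathcal K_1\bar\partial$.

Finally, $\mathcal L=\Box_v$ on the invariant subspace of vertical degree $0$, while on the quotient $\mathcal L$ has no spectrum inside the contour. Hence $\Pi$ takes its values in $\mathcal A$. ∎

### 4.2. Transport Between Fibres

We use the coordinates $(v,t,\rho)$ on every fibre. Let $P_Z$ be the projector of $L^2(\rho^{2N-g-2}dv\,dt\,d\rho)$ onto the functions which are holomorphic on $D_Z$. Such a function can be written as $F=\int_{\lambda>0}\int\widehat F(\lambda,\xi)e^{i(\lambda w+\xi\cdot\zeta)}\,d\xi\,d\lambda$. Plancherel's theorem gives, for each $\rho$,
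$$\int|F|^2\,dv\,dt=c\,(\det Y)^{-1/2}\iint|\widehat F|^2e^{-2\lambda\rho+\xi\cdot Y\xi/(2\lambda)}\lambda^{-g/2}\,d\xi\,d\lambda.\tag{4.1}$$

Fix $Z_0$, and write $\tau_0,Y_0$ for the corresponding matrices. Let $U_Z$ be $P_{Z_0}$ followed by the Fourier multiplier $\exp\big(i\,\xi\cdot(\tau(Z)-\tau_0)\xi/(4\lambda)\big)$. By (4.1),
$$\widetilde U_Z=(\det Y/\det Y_0)^{1/4}\,U_Z$$
is a partial isometry from the range of $P_{Z_0}$ onto that of $P_Z$. The multiplier is holomorphic in $Z$, so that $U_Z$ and its inverse commute with $\bar\partial$ in the base variable. The factor $(\det Y)^{1/4}$ is the origin of the term $m'_j/4$ in (1.1).

We need two estimates. Call $\{2^k\le\rho<2^{k+1}\}$ the *layer* $k$, and let $\chi_k$ be its characteristic function. By (4.1), $P_Z\chi_kP_Z$ is multiplication by a function $\pi_k(\lambda)$ which does not depend on $Z$. Namely, $\pi_k(\lambda)$ is the proportion of the measure $e^{-2\lambda\rho}\rho^{2N-g-2}d\rho$ carried by the layer. Hence
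$$\|\chi_k\widetilde U_Z\chi_{k'}\|\le\sup_\lambda\big(\pi_k(\lambda)\pi_{k'}(\lambda)\big)^{1/2}\le C\,2^{-(N-g-1)|k-k'|},\tag{4.2}$$
*uniformly in $Z$.*

Next, $U_Z$ commutes with $S_1$, and a Gaussian integration shows that its kernel is a multiple of $q^{-2N}$, where
$$q=w-\bar w'-(\zeta-\bar\zeta')\cdot(\tau(Z)-\bar\tau_0)^{-1}(\zeta-\bar\zeta').$$
Assume that $d(Z,Z_0)\le R+2$, and translate the second point to $(0,0,\rho')$. Since $q$ is a Schur complement of a matrix with positive imaginary part, $\operatorname{Im}q\ge\rho+\rho'+c_R|v|_{\tau_0}^2$. In addition, $|\operatorname{Re}q-t|\le C_R|v|^2_{\tau_0}$. Therefore the kernel of $\rho^N\widetilde U_Z\rho^{-N}$, with respect to Haar measure, is at most
$$C_R\,(\rho\rho')^N\big(\rho+\rho'+|v|_{\tau_0}^2+|t|\big)^{-2N}.\tag{4.3}$$
The same bounds hold for $\widetilde U_Z^*$. For large $N$, they allow us to extend the preceding identities to $\mathcal A$. Indeed, one may translate $w$ by $i\varepsilon$, multiply by a high power of $(1-i\varepsilon w)^{-1}$, and let $\varepsilon\to0$.

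**Proposition 4.2.** *If $N$ is large, then $\mathcal X(\mathbf t)$ is $A$-exact for some $A$.*

*Proof.* By Lemma 4.1, it suffices to consider $\mathcal A$. We shall apply Lemma 1.5 on $D'$, with an equivalent norm depending on a large parameter $L$.

**Step I: the norm.** For each $Z_\alpha$, partition the layer $k$ into the *cells*
$$\mathsf C=\{v\in Q,\ t-\omega(v_Q,v)\in I,\ 2^k\le\rho<2^{k+1}\}.$$
Here $Q$ is a cube with centre $v_Q$ and side $L2^{k/2}$ for $|\cdot|_{\tau(Z_\alpha)}$, and $I$ is an interval of length $L^42^k$. Replace $W_x(z)$ by $\widetilde W_x(z)=W_x(za_1(L^5))$. This function is constant on $\mathsf C\times Z_\alpha B$ up to a factor independent of $L$. Define
$$n_\alpha(f)^p=\sum_{\mathsf C}\Big\|\Big(\Delta^{(t_2,\dots,t_r)}(Z_\alpha)\,\widetilde W_x(\mathsf C,Z_\alpha)\,\|\rho^Nf_x\|_{L^2(\mathsf C\times Z_\alpha B)}\Big)_x\Big\|_{\mathcal E}^p.$$
The norm $(\sum n_\alpha^p)^{1/p}$ is equivalent to (1.3), with constants depending on $L$. It is now enough to verify the hypothesis of Lemma 1.5 with a constant independent of $R$, for $L$ large in terms of $R$.

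**Step II: transport.** Let $U$ be the ball of radius $R$ and centre $Z_0$. We claim that $\widetilde U_Z$ and $\widetilde U_Z^*$ are bounded for each relevant $n_\alpha$, uniformly in $R$, when $L$ is large.

Take two cells in layers $k,k'$, and set $k^*=\max(k,k')$. Let $l\ge1$ be the least integer such that the cells contain points whose Heisenberg coordinates differ by an element $(v,t)$ with
$$|v|_{\tau(Z_\alpha)}\le lL2^{k^*/2},\qquad|t|\le l^2L^42^{k^*}.$$
The norm of either operator between the two cells is at most
$$C\,2^{-(N-g-1)|k-k'|}\,l^{-N}.$$
For $l=1$ this is (4.2). For $l\ge2$ it follows from (4.3) and Schur's test, since the factor $L^{-4N+2g+2}$ absorbs $C_R$.

On the other hand, given one cell, the number of cells with prescribed $k'$ and $l$ is at most $C(2^{|k-k'|}l)^{C_0}$. The same bound holds for the ratio of the values of $\widetilde W_x$. The exponent $C_0$ is independent of $N$, $R$ and $L$. The claim follows from Schur's test and the triangle inequality in $\mathcal E$.

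**Step III: the equation on the base.** Take $f\in\mathcal A$ supported over $U$, and set $F(Z)=U_Z^{-1}f(Z)$. This is a form on $D'$ with values in the functions on the fixed fibre $D_{Z_0}$. By Step II, the norms of $f$ and $\bar\partial f$ control those of $F$ and $\bar\partial F$, if the exponent $(t_2,\dots,t_r)$ is replaced by $\mathbf t'$ and the constant $\det Y_0$ is disregarded. We shall identify the latter norms with those of Proposition 3.1.

Define *regions* in the same way as cells, but using cubes of side $L^22^{k/2}$ for $|\cdot|_{\tau_0}$. Cut each region into *pieces* by cubes in $v$ of side $2^{k/2}$ for $|\cdot|_{\tau_0}$. Let $X'=X\times\{\text{pieces}\}$, endowed with the partitions $\mathcal P_i\times\{\text{regions}\}$.

To an element $(x,\text{piece})$ of $X'$ we assign three objects:

- the Hilbert space of $\ell^2$-valued $L^2$ functions on the piece;
- the position $v/(L2^{k/2})\in V$, where $v$ is the centre of its cube;
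- the weight $Z\mapsto W_x(z_1a_1(L^5)Z)$, where $z_1\in S_1$ is a fixed point of its region.

This weight is monotone on $D'$, with a constant independent of $L$. If $L\ge e^{CR}$, it is comparable to $\widetilde W_x$ on the whole region over $U$.

Fix a relevant $Z_\alpha$. Group the pieces of each region according to the unit cube, for $|\cdot|_{\tau(Z_\alpha)}$, which contains their position. If $L\ge e^{CR}$, each group meets a bounded number of cells, and conversely. Indeed, the two centres used to define the condition on $t$ produce a discrepancy of at most $CL^3e^{CR}2^k$. By Lemma 1.2 (2), our norm over $U$ is therefore equivalent to the norm of Proposition 3.1, with constants independent of $R$ and $L$.

Proposition 3.1 and (1.4) now give $F=\bar\partial u+F'$. Applying $U_Z$, we obtain $f=\bar\partial(U_Zu)+U_ZF'$ over $U$. The forms $U_Zu$ and $U_ZF'$ are holomorphic on the fibres, and Step II gives the required bounds. ∎

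### 4.3. Lowering the First Exponent

**Proposition 4.3.** *Assume that $t_1>(g+1)/p$ and that $\mathcal X(t_1+N,t_2,\dots,t_r)$ is $A$-exact for some $N\in\mathbb N^*$. Then $\mathcal X(\mathbf t)$ is $A'$-exact, with $A'$ depending only on $A$, $N$ and the fixed data.*

*Proof.* Take a closed $f_0\in\mathcal X(\mathbf t)$ of positive degree. By (1.2), it suffices to solve $\bar\partial u=f$ for $f=\mathcal Rf_0$. The invariant derivatives of $f$ are bounded pointwise by local $L^2$ norms of $f_0$.

Let $T_y$ be the translation $w\mapsto w+iy$, and let $\partial_y$ be the corresponding Lie derivative. Then $\partial_y$ commutes with $\bar\partial$, and $\rho^N\partial_y^N$ is left-invariant. Hence $\partial_y^Nf=\bar\partial u_1$ with $u_1\in\mathcal X(t_1+N,t_2,\dots,t_r)$. Replacing $u_1$ by $\mathcal Ru_1+\mathcal K\partial_y^Nf$, we may assume that its local suprema satisfy the same bound as its local $L^2$ norms. Set
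$$u=\frac{(-1)^N}{(N-1)!}\int_0^\infty y^{N-1}\,T_y^*u_1\,dy.$$

The holomorphic map $T_y$ contracts the Kobayashi metric, which is equivalent to the Bergman metric by homogeneity. In addition, $T_yz=za_1(1+y/\rho)$. Therefore, componentwise,
$$|u(z)|\le C\int_1^\infty\big(\rho^N|u_1|\big)(za_1(\lambda))\,\frac{d\lambda}\lambda.$$
For $\lambda\ge1$ we have the following three facts:

- the sets $a_1(\lambda)^{-1}Ba_1(\lambda)$ are uniformly bounded;
- a unit ball contains at most $C\lambda^{g+1}$ of the points $z_\alpha a_1(\lambda)$;
- $(\Delta^{\mathbf t}W_x)(z)\le\kappa\lambda^{-t_1}(\Delta^{\mathbf t}W_x)(za_1(\lambda))$.

Minkowski's inequality then gives
$$\|u\|\le CA\|f_0\|\int_1^\infty\lambda^{-t_1+(g+1)/p}\,\frac{d\lambda}\lambda.$$
Finally, $y^jT_y^*\partial_y^jf_x=O(y^{-t_1})$ locally uniformly as $y\to\infty$. Thus $N$ integrations by parts show that $\bar\partial u=f$. ∎

Since $m'_1=0$, the hypothesis on $t_1$ is the first inequality in (1.1). Propositions 4.2 and 4.3 therefore complete the proof of Theorem 1.4.

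## 5. Interpolation and Necessary Conditions

We shall use the following facts from [CP, §§2.3 and 3.1].

- The measure $\Delta_\Omega^{\mathbf s}\nu_\Omega$ is finite on bounded sets if and only if $\mathbf s\in\frac12\mathbf m+(\mathbb R_+^*)^r$.
- The space $A^p_{\mathbf s}$ is nonzero if and only if $\mathbf s\in\frac1{2p}\mathbf m+(\mathbb R_+^*)^r$.
- The right Haar measure of $T_+$ has density $\delta=\Delta^{(\mathbf m-\mathbf m')/2}$ with respect to the left one.

We write $h\le h'$ if $h'-h\in\overline\Omega$.

*Proof of Theorem A.* We have proved (1)$\Rightarrow$(2), while (2)$\Rightarrow$(3) and (4)$\Rightarrow$(5) are clear.

**(3)$\Rightarrow$(4).** Take $\phi\in A^p_{\mathbf s}$ equal to $1$ at the identity. Let $\chi$ be a $1$-Lipschitz cutoff, equal to $1$ on the ball of radius $R$ and supported in that of radius $R+1$. Then $\|\phi\bar\partial\chi\|\to0$ as $R\to\infty$. For a $(2R+2)$-separated set $\Gamma$ and $c\in\ell^p(\Gamma)$, set
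$$F=\sum_\gamma c_\gamma\Delta^{-\mathbf t}(\gamma)(\chi\phi)(\gamma^{-1}\,\cdot\,).$$
Solve $\bar\partial u=\bar\partial F$ with $\|u\|\le C\|\phi\bar\partial\chi\|\,\|c\|$. The function $u$ is holomorphic near each $\gamma$. By the mean value inequality, for large $R$ the holomorphic function $F-u$ interpolates $c$ with an error of at most $\|c\|/2$. It suffices to iterate.

**(5)$\Rightarrow$(1).** Let $\Gamma$ be an interpolating lattice, $R$-dense in $D$. Let $(h_k)$ be a maximal $2R$-separated family in $\Omega$, and write $h_k=t_k\cdot e_\Omega$. Let $\Gamma_k$ be the set of points of $\Gamma$ whose projection to $\Omega$ is at distance less than $R$ from $h_k$. Take a finitely supported family $c_k\ge0$, and set $\|c\|^p=\sum_k(c_k\Delta_\Omega^{\mathbf s}(h_k))^p$.

**Step I: passage to $L^2(\mathcal N)$.** Let $\phi$ be a zero-free holomorphic function, bounded and continuous on $\overline D$, which belongs to the Hardy space of exponent $2/\theta$. A high negative power of $\Delta_\Omega^{\mathbf 1_r}(e_\Omega-iz)$ will do. Dilate $\phi$, together with the unit ball of $\mathcal N$, until this ball has a very large measure $\mathsf V$. Denote by $\Gamma'_k$ the part of $\Gamma_k$ which lies over it. For the finitely many relevant $k$, the set $\Gamma'_k$ has about $\mathsf V\Delta_\Omega^{\mathbf b+\mathbf d}(h_k)$ elements, and $|\phi|$ is bounded below on it.

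For independent signs $\sigma_\gamma$, choose $f\in A^p_{\mathbf s}$ with $(f\phi)(\gamma)=\sigma_\gamma c_k$ on $\Gamma_k'$ and $\|f\|\le C\mathsf V^{1/p}\|c\|$. Set $F=\mathsf V^{-1/2}f\phi$, and let $F_h$ be its restriction to the copy of $\mathcal N$ at height $h$. By Hölder's inequality, the function $M(h)=\mathbb E\|F_h\|_{L^2(\mathcal N)}^2$ satisfies
$$\|M\|_{L^{p/2}(\Delta_\Omega^{p\mathbf s}\nu_\Omega)}\le C\|c\|^2.\tag{5.1}$$
By the Paley–Wiener theorem [CP, §§1.4 and 3.1], $M(h)=\int_{\Omega'}e^{-2\langle\lambda,h\rangle}d\mu(\lambda)$, where $\mu$ is the expected spectral measure for the centre of $\mathcal N$.

**Step II: a lower bound for $\mu$.** There is $\varepsilon_0>0$ such that, for every $\eta>0$, some compact set $K\subseteq\Omega'$ satisfies
$$c_k^2\le C\mu(K\cdot t_k^{-1})+\eta M(\varepsilon_0h_k)\qquad\text{for every }k.\tag{5.2}$$
By homogeneity, we may assume that $h_k=e_\Omega$. Write $F(\gamma)=\int F\overline{\Theta_\gamma}\,d\nu_D$, where the $\Theta_\gamma$ are translates of a fixed function in $C_c^\infty(D)$. For $\gamma\in\Gamma_k'$, they are supported over a fixed compact subset of $\varepsilon_0e_\Omega+\Omega$. Then
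$$\mathsf V^{1/2}c_k\le C\,\Big|\mathbb E\int F\sum_{\gamma\in\Gamma_k'}\sigma_\gamma\overline{\Theta_\gamma}\,d\nu_D\Big|.$$
Split the central frequencies into $K$ and $\Omega'\setminus K$, and apply the Cauchy–Schwarz inequality. The $\Theta_\gamma$ are $\mathcal N$-translates of a compact family in $L^2$. Hence, for large $K$, their components with frequency in $\Omega'\setminus K$ are uniformly small. Since the signs are independent, (5.2) follows.

**Step III: a positive operator.** For a finite set of indices, define $\mathcal Ta(h)=\sum_{k:\,h\le h_k}a_k$. Let $A$ be its norm from $\ell^{p/2}$, with weights $\Delta_\Omega^{p\mathbf s}(h_k)$, into $L^{p/2}(\Delta_\Omega^{p\mathbf s}\nu_\Omega)$. It is finite because $A^p_{\mathbf s}\neq\{0\}$.

The sets $K\cdot t_k^{-1}$ have bounded overlap, and $\langle\lambda,h\rangle\le C_\eta$ on $K\cdot t_k^{-1}$ when $h\le h_k$. Hence $\mathcal T\big((\mu(K\cdot t_k^{-1}))_k\big)\le C_\eta M$. Since $M$ is decreasing, the norm of $(M(\varepsilon_0h_k))_k$ is controlled by that of $M$. Choose $(c_k^2)$ extremal for $\mathcal T$. Then (5.1) and (5.2) give
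$$A\le C_\eta+C\eta A.$$
Thus $A$ is bounded independently of the finite set. Consequently, the operator $\varphi\mapsto\int_{h'\ge h}\varphi(h')\,d\nu_\Omega(h')$ is bounded on $L^{p/2}(\Delta_\Omega^{p\mathbf s}\nu_\Omega)$.

Identify $\Omega$ with $T_+$. Apply this operator to $\Delta^{-2\mathbf s}\delta^{2/p}\chi_G$, and integrate against $\Delta^{2\mathbf s}\delta^\theta\chi_G\,d\nu_\Omega$, where $G$ runs through Følner sets for right translations. In the limit we obtain
$$\int_{h\le e_\Omega}\Delta_\Omega^{2\mathbf s+\theta(\mathbf m-\mathbf m')/2}\,d\nu_\Omega<\infty.$$
Therefore $2s_j+\frac\theta2(m_j-m_j')>\frac12m_j$ for every $j$, which is (1). ∎

*Proof of Theorem B.* If the solution operator in (3) is linear, so is the extension operator constructed in the proof of (3)$\Rightarrow$(4). We may therefore assume that an $R$-dense lattice $\Gamma$ has a bounded linear extension operator. Let $\phi_\gamma$ be the extensions of the unit vectors. The continuity of point evaluations gives
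$$\sum_\gamma|\Delta^{\mathbf t}\phi_\gamma|^{p'}\le C\qquad\text{on }D.$$

Let $\nu$ be the right Haar measure of $S$, and let $B_T$ be the ball of radius $T$. By amenability, there is a compact set $G$ such that $0<\nu(GB_{T+R})\le2\nu(G)$. Integrate the preceding inequality over $GB_{T+R}$. Since the balls $\gamma B_R$ which meet $G$ cover it, some $\gamma$ satisfies
$$\int_{B_T}|\Delta^{\mathbf t}\phi_\gamma|^{p'}(\gamma z)\,d\nu(z)\le C,$$
with $C$ independent of $T$. The functions $\Delta^{\mathbf t}(\gamma)\phi_\gamma(\gamma\,\cdot\,)$ are locally uniformly bounded and equal $1$ at the identity. Letting $T\to\infty$, we obtain a nonzero holomorphic function $\phi$ with $\Delta^{\mathbf t}\phi\in L^{p'}(\nu)$.

Now $\nu$ is the product of the Haar measure of $\mathcal N$ and $\delta\,\nu_\Omega$. Hence $\phi\in A^{p'}_{\mathbf t+(\mathbf m-\mathbf m')/(2p')}$. Since this space is nonzero, $t_j>m_j'/(2p')$ for every $j$. ∎

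*Proof of Corollary C.* The domain $\mathcal D$ is biholomorphic to a homogeneous Siegel domain [VGPS]. Multiplication by the power $2/p$ of the Jacobian identifies the unweighted spaces and commutes with $\bar\partial$. For $\mathbf s=-\mathbf d/p$, condition (1) of Theorem A reads $(p-4)m'_j<4$. On a bounded domain, the Bergman norm of a form is at most a constant times its Euclidean norm. This proves (1).

In the irreducible symmetric case, $\max_jm'_j=m'_r=a(r-1)$ and $m_r=0$. If also $\mathbf b=\mathbf 0$, the condition of Theorem B for $j=r$ is $p<3+4/(a(r-1))$. This proves (2). ∎

## 6. Notes and Further Results

**6.1.** We have not treated $p<2$, $p=\infty$, or the mixed norm spaces. For Euclidean norms on forms, Corollary C asserts only sufficiency.

**6.2.** Theorem A does not determine the range of boundedness of the Bergman projectors. It shows that solvability of $\bar\partial$ and the interpolation property are governed by a different condition. For example, on the Siegel upper half-space of genus $r\ge2$ both hold for $2\le p<4+\frac4{r-1}$, whereas the unweighted Bergman projector is unbounded for $p\ge3+\frac4{r-1}$.

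**6.3.** The solution depends on the datum through the measure $\mu_0$ of Lemma 3.3, and hence through the holomorphic factors of Lemma 2.1. By Theorem B, some nonlinear dependence of this kind cannot be avoided.
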